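\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dvol}{\mathrm{dvol}}

\title{Semi-flat $G_2$-manifolds and minimal immersions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Baraglia's theorem that $G_2$-manifolds with a
$T^4$-symmetry whose orbits are coassociative correspond locally to positive
definite minimal $3$-submanifolds of $\R^{3,3}$. Contracting the $4$-form with
four generators of the action gives the volume of the orbits, contracting it
with three gives the connection, and contracting the $3$-form with two gives
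the differential of the immersion. All of these contractions are closed by
Cartan's formula, and the local form of the $G_2$-structure follows at once.
\end{abstract}

\section{Introduction}

In the picture of Strominger, Yau and Zaslow \cite{syz}, mirror symmetry is a
duality between special Lagrangian torus fibrations. The simplest local models
have flat fibres and are governed by the real Monge--Amp\`ere equation
\cite{hit}. For $G_2$-manifolds the corresponding objects are coassociative
fibrations \cite{gyz}, and the simplest of these are the \emph{semi-flat} ones,
whose fibres are the orbits of a $T^4$-symmetry. Baraglia
\cite[Theorem 6.2.1]{bar1} showed that locally they are exactly the products
$M\times T^4$ with $3$-form
\[
\phi=\dvol_h+du,
\]
where $u$ is a minimal immersion of a $3$-manifold $M$ into the space
$\R^{3,3}$ of constant $2$-forms on $T^4$, with positive definite induced
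metric $h$. We reprove this result below as Theorem \ref{main}.

Most of the work in \cite{bar1}, and in the related article \cite{bar2}, goes
into putting a semi-flat $G_2$-manifold in this form. Invariant frames and a
bigrading of forms are used to show that the horizontal distribution is
integrable. The base is then identified with McLean's moduli space of
coassociative deformations \cite{mcl}, the map $u$ is obtained by integration
over the fibres, and $h$ is compared with the $L^2$ metric. A calculation with
Christoffel symbols gives the minimal submanifold equation. Donaldson
\cite{don} later wrote the torsion-free condition for a general coassociative
fibration as a system of six equations. He also identified the last of these,
in the adiabatic limit, with the vanishing of the mean curvature written in
divergence form. Lambert and Lotay \cite{lalo} use this to express the torsion
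of $\dvol_h+du$ through the mean curvature of $u$.

We need no deformation theory, cohomology of the fibres, invariant frames or
decomposition of the exterior derivative. Their place is taken by one
observation: the fibre volume, the connection forms and the components of $du$
are all contractions of $\phi$ or $\psi=*\phi$ with generators of the action,
so they are all closed for the same reason.

The use of such contractions comes from the multi-moment maps of Madsen and
Swann \cite{ms1,ms2}; see also \cite{yz} for $T^3$-actions. In
\cite[\S2.3]{ms2} they point out that $u$ is the multi-moment map of $\phi$,
and refer to \cite{bar2,don} for the local description. Their maps are
invariant, so one can exist for $\psi$ only if $\psi$ vanishes on the orbits.
Here $\psi$ restricts to a volume form on the orbits, and the step we add is to
recognise its triple contractions as a constant multiple of the differentials
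of angle coordinates. Our argument that the action is free is the one used for
$T^3$ in \cite[\S2.2]{ms2}. The linear algebra is classical
(see \cite{hl} and \cite[\S2]{don}), and the formula for $d\psi$ is a
coordinate-free version of the calculations in \cite{bar1} and
\cite[Lemma 6]{don}. We prove all of these ingredients here.

Section \ref{linear} describes a $G_2$-form near a coassociative subspace. In
Section \ref{structure} we obtain the local form of a semi-flat $G_2$-manifold.
In Section \ref{minimal} we compute $d\psi$ and deduce the theorem.

\section{Coassociative subspaces}\label{linear}

We fix conventions and prove the one algebraic lemma that is needed.

A $3$-form $\phi$ on a real $7$-dimensional vector space is a
\emph{$G_2$-form} if there is a coframe $f^1,f^2,f^3,e^1,\dots,e^4$ in which
\begin{equation}\label{std}
\begin{gathered}
\phi=f^{123}+f^1\wedge\omega_1+f^2\wedge\omega_2+f^3\wedge\omega_3,\\
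\omega_1=e^{12}+e^{34},\qquad \omega_2=e^{13}-e^{24},\qquad
\omega_3=-e^{14}-e^{23}.
\end{gathered}
\end{equation}
We take the following basic facts from \cite{hl,joy}. The form $\phi$
determines a metric $g$ and an orientation through
$\iota_A\phi\wedge\iota_B\phi\wedge\phi=6g(A,B)\,\dvol_g$. The coframe above is
oriented and orthonormal, so that
\begin{equation}\label{stdpsi}
\psi=*\phi=e^{1234}+f^{23}\wedge\omega_1+f^{31}\wedge\omega_2
+f^{12}\wedge\omega_3 .
\end{equation}
The cross product is defined by $g(A\times B,C)=\phi(A,B,C)$. For a unit vector
$A$, the map $J_A:B\mapsto A\times B$ is an orthogonal complex structure on
$A^\perp$. A $4$-dimensional subspace is \emph{coassociative} if $\phi$
vanishes on it.

Let $H$ and $V$ be vector spaces of dimensions $3$ and $4$, and let $\mu$ be a
volume form on $V$. We regard $\omega\in H^*\otimes\wedge^2V^*$ both as a
$3$-form on $H\oplus V$ and as a linear map $H\to\wedge^2V^*$. Call $\omega$
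\emph{positive} if the bilinear form $h$ on $H$ given by
\begin{equation}\label{h}
\omega(A)\wedge\omega(B)=2h(A,B)\,\mu
\end{equation}
is positive definite. An orientation of $H$ then gives a volume form $\dvol_h$
and a Hodge star $*_h$, which acts on the $H^*$ factor of $\omega$.

\begin{lem}\label{alg}
\textup{(i)} If $\omega$ is positive, then $\dvol_h+\omega$ is a $G_2$-form for
exactly one orientation of $H$. This orientation depends continuously on
$\omega$, and with it
\begin{equation}\label{normal}
\phi=\dvol_h+\omega,\qquad \psi=\mu+*_h\omega .
\end{equation}
\textup{(ii)} Let $V$ be a coassociative subspace for a $G_2$-form $\phi$, and
let $H=V^\perp$. Then $H$ is spanned by cross products of vectors in $V$, and
\eqref{normal} holds for some $\mu$ and some positive $\omega$.
\end{lem}

\begin{proof}
(i) Write $\omega=\sum f^k\wedge\omega_k$ with the $f^k$ orthonormal for $h$,
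so that $\omega_j\wedge\omega_k=2\delta_{jk}\mu$. The form
$\Omega=\omega_2-i\omega_3$ satisfies $\Omega^2=0$ and
$\Omega\wedge\bar\Omega=4\mu$. Hence $\Omega=z^1\wedge z^2$ for complex linear
coordinates $z^1,z^2$ on $V$. Since $\omega_1$ is real and
$\omega_1\wedge\Omega=0$, we have
$\omega_1=\frac i2\sum c_{jk}z^j\wedge\bar z^k$ with $c$ Hermitian. The
equation $\omega_1^2=2\mu$ says that $\det c=1$, so $c$ is definite. Changing
the signs of both $f^1$ and $\omega_1$ if necessary, we may take $c>0$, and an
$\mathrm{SL}(2,\mathbb C)$ change of the $z^j$ makes $c$ the identity. Put
$z^1=e^1+ie^2$ and $z^2=e^3+ie^4$. The $\omega_k$ are now those of \eqref{std}
and $\mu=e^{1234}$. If we orient $H$ by $f^{123}$, then \eqref{std} and
\eqref{stdpsi} become \eqref{normal}.

Reversing the sign of $f^{123}$ reverses the quadratic form
$\iota_A\phi\wedge\iota_A\phi\wedge\phi$ on $H$ and leaves it unchanged on $V$,
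making it indefinite. The orientation is therefore singled out by the
definiteness of this form, which is an open condition.

(ii) Let $v\in V$ be a unit vector. As $\phi|_V=0$, the map $J_v$ sends
$V\cap v^\perp$ into $H$, and so onto $H$ by dimension. This proves the first
claim. It also gives $J_vH\subset V$, that is, $\phi(v,H,H)=0$. Thus
$\phi=\lambda+\omega$ with $\lambda\in\wedge^3H^*$ and
$\omega\in H^*\otimes\wedge^2V^*$, and for each unit vector $A\in H$ the
complex structure $J_A$ preserves both $H\cap A^\perp$ and $V$. It follows that
$\lambda$ is a unit volume form on $H$ and that $\omega(A)$ is a K\"ahler form
for $g|_V$. So $\omega(A)^2=2\mu$ for a unit volume form $\mu$ on $V$, which
does not depend on $A$ because the unit sphere of $H$ is connected. Therefore
$h=g|_H$ and $\lambda=\dvol_h$ for one of the orientations, and (i) applies.
\end{proof}

\section{Local form of a semi-flat $G_2$-manifold}\label{structure}

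We now define the local models and show that there are no others.

A \emph{$G_2$-manifold} is a $7$-manifold $X$ with a smooth field $\phi$ of
$G_2$-forms such that $d\phi=d\psi=0$. This is equivalent to $\phi$ being
parallel \cite{fg}. The following is the definition of \cite{bar1}.

\begin{defn}
A $G_2$-manifold is \emph{semi-flat} if it carries an action of
$T^4=\R^4/\mathbb Z^4$ which preserves $\phi$ and whose orbits are
coassociative $4$-folds.
\end{defn}

Fix a constant $\tau>0$ and let $\mu=\tau\,dx^{1234}$, where $x^1,\dots,x^4$
are the standard coordinates on $T^4$. The rule
$\alpha\wedge\beta=2\langle\alpha,\beta\rangle\mu$ gives the constant $2$-forms
on $T^4$ an inner product of signature $(3,3)$, and we call this space
$\R^{3,3}$. A map $u=\sum_{a<b}u_{ab}\,dx^{ab}$ from a $3$-manifold $M$ to
$\R^{3,3}$ is \emph{positive} if $h=u^*\langle\,,\rangle$ is a Riemannian
metric. Equivalently, $u_*$ takes each tangent space onto a maximal positive
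definite subspace. Viewing $u$ as a $2$-form on $M\times T^4$, this says that
$\omega=du$ is positive at each point in the sense of \eqref{h}. We always give
$M$ the orientation supplied by Lemma \ref{alg}(i) (see Remark \ref{orient}).
Then
\begin{equation}\label{model}
\phi=\dvol_h+du
\end{equation}
is a field of $G_2$-forms on $M\times T^4$.

To describe a semi-flat $G_2$-manifold locally we may assume it is connected.
We may also assume that the action is effective, since the kernel is finite and
the quotient of $T^4$ by it is again a $4$-torus.

\begin{prop}\label{local}
Let $X$ be a connected semi-flat $G_2$-manifold on which $T^4$ acts
effectively. Then the action is free. Over any simply connected open set
$U\subset X/T^4$, we can identify $X$ with $U\times T^4$ so that $\phi$ is given
by \eqref{model}, for a constant $\tau>0$ and a positive map
$u:U\to\R^{3,3}$.
\end{prop}

\begin{proof}
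Let $K_1,\dots,K_4$ generate the action, let $V$ be their span and put
$H=V^\perp$. An element of $T^4$ fixing a point $p$ fixes the vectors $K_a(p)$
and their cross products, which together span $T_pX$ by Lemma \ref{alg}(ii).
Being an isometry, it is the identity. So $X$ is a principal $T^4$-bundle, and
$H$ is a connection on it. The connection forms $\theta^a$ are defined by
$\theta^a(K_b)=\delta^a_b$ and $\theta^a|_H=0$.

By Lemma \ref{alg}(ii) we have $\phi=\dvol_h+\omega$ and $\psi=\mu+*_h\omega$,
where
\[
\mu=\tau\,\theta^{1234},\qquad \omega=\sum_{a<b}\eta_{ab}\wedge\theta^{ab}
\]
for a nowhere zero function $\tau$ and $1$-forms $\eta_{ab}$ vanishing on $V$.
Since $\dvol_h$ contains no factor $\theta^a$ and $*_h\omega$ contains only two
in each term,
\begin{equation}\label{key}
\begin{aligned}
\tau&=\psi(K_1,K_2,K_3,K_4),\\
\tau\theta^a&=\psi(K_1,\dots,K_{a-1},\,\cdot\,,K_{a+1},\dots,K_4),\\
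\eta_{ab}&=\phi(\,\cdot\,,K_a,K_b).
\end{aligned}
\end{equation}
If $\alpha$ is a closed invariant form, then so is $\iota_{K_a}\alpha$: it is
invariant because $T^4$ is abelian, and
$d\iota_{K_a}\alpha=\mathcal L_{K_a}\alpha-\iota_{K_a}d\alpha=0$. Starting from
$\phi$ and $\psi$, we see that everything in \eqref{key} is closed and
invariant.

The first line of \eqref{key} thus shows that $\tau$ is constant. Replacing
$K_1$ by $-K_1$ if necessary, we take $\tau>0$. The second line then shows that
the connection is flat, so over $U$ there is a trivialisation with
$\theta^a=dx^a$. The third shows that the $\eta_{ab}$ descend to closed
$1$-forms on $U$, so $\eta_{ab}=du_{ab}$ for functions $u_{ab}$ on $U$. Hence
$\omega=du$ and $\mu=\tau\,dx^{1234}$. By \eqref{h}, $h$ is the metric induced
by $u$, and $\phi$ is given by \eqref{model}.
\end{proof}

\section{Relation to minimal immersions}\label{minimal}

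It remains to decide when \eqref{model} defines a $G_2$-manifold. Recall that
an immersion $u$ into the flat space $\R^{3,3}$ is \emph{minimal} if it is
harmonic for its induced metric, that is, if $\Delta_hu_{ab}=0$ for all $a,b$,
where $\Delta_h=*_hd\,{*_h}d$.

\begin{thm}[Baraglia]\label{main}
Let $\tau>0$, let $M$ be a $3$-manifold and let $u:M\to\R^{3,3}$ be a positive
map with induced metric $h$. Then $M\times T^4$ with the $3$-form
$\phi=\dvol_h+du$ is a semi-flat $G_2$-manifold if and only if $u$ is a minimal
immersion. Every orbit in a semi-flat $G_2$-manifold has an invariant
neighbourhood of this form.
\end{thm}

\begin{proof}
The form $\phi$ is closed and $T^4$-invariant, and it vanishes on the orbits.
By Lemma \ref{alg}(i) it is a $G_2$-form at every point, and
\[
\psi=\tau\,dx^{1234}+\sum_{a<b}(*_hdu_{ab})\wedge dx^{ab}.
\]
Consequently
\begin{equation}\label{dpsi}
d\psi=\sum_{a<b}(\Delta_hu_{ab})\,\dvol_h\wedge dx^{ab},
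\end{equation}
which vanishes exactly when $u$ is minimal. For the last statement, apply
Proposition \ref{local} to a ball $U$ containing the image of the orbit. The
resulting map $u$ is minimal by what we have just proved.
\end{proof}

\begin{rem}\label{orient}
The statement in \cite{bar1} starts with an oriented $M$ and leaves its
compatibility with $u$ implicit. Lemma \ref{alg}(i) shows that compatibility is
necessary, since with the opposite orientation $\phi$ is not a $G_2$-form. It
is no restriction on the pair $(M,h)$: replacing $u$ by $-u$ on a component of
$M$ preserves $h$ and minimality, and reverses the orientation given by the
lemma.
\end{rem}

\begin{rem}
For connected $X$ it is enough to assume that one orbit is a coassociative
$4$-fold. Indeed the functions $\psi(K_1,\dots,K_4)$ and $\phi(K_a,K_b,K_c)$
are constant for any $T^4$-action preserving $\phi$, by the argument after
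\eqref{key}. On the given orbit the first is non-zero and the others vanish.
So every orbit is $4$-dimensional and coassociative.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bar1} D.~Baraglia, \emph{$G_2$ geometry and integrable systems},
D.Phil.\ thesis, University of Oxford, 2009, arXiv:1002.1767.

\bibitem{bar2} D.~Baraglia, Moduli of coassociative submanifolds and semi-flat
$G_2$-manifolds, \emph{J. Geom. Phys.} \textbf{60} (2010), 1903--1918,
arXiv:0902.2135.

\bibitem{don} S.~Donaldson, Adiabatic limits of co-associative
Kovalev--Lefschetz fibrations, in \emph{Algebra, Geometry, and Physics in the
21st Century}, Progr. Math. \textbf{324}, Birkh\"auser, 2017, arXiv:1603.08391.

\bibitem{fg} M.~Fern\'andez and A.~Gray, Riemannian manifolds with structure
group $G_2$, \emph{Ann. Mat. Pura Appl.} \textbf{132} (1982), 19--45.

\bibitem{gyz} S.~Gukov, S.-T.~Yau and E.~Zaslow, Duality and fibrations on
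$G_2$ manifolds, arXiv:hep-th/0203217.

\bibitem{hl} R.~Harvey and H.~B.~Lawson, Calibrated geometries,
\emph{Acta Math.} \textbf{148} (1982), 47--157.

\bibitem{hit} N.~Hitchin, The moduli space of special Lagrangian submanifolds,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} \textbf{25} (1997), 503--515.

\bibitem{joy} D.~Joyce, \emph{Compact Manifolds with Special Holonomy},
Oxford University Press, 2000.

\bibitem{lalo} B.~Lambert and J.~D.~Lotay, Spacelike mean curvature flow,
arXiv:1808.01994.

\bibitem{ms1} T.~B.~Madsen and A.~Swann, Multi-moment maps, arXiv:1012.2048.

\bibitem{ms2} T.~B.~Madsen and A.~Swann, Toric geometry of $G_2$-manifolds,
arXiv:1803.06646.

\bibitem{mcl} R.~C.~McLean, Deformations of calibrated submanifolds,
\emph{Comm. Anal. Geom.} \textbf{6} (1998), 705--747.

\bibitem{syz} A.~Strominger, S.-T.~Yau and E.~Zaslow, Mirror symmetry is
$T$-duality, \emph{Nuclear Phys. B} \textbf{479} (1996), 243--259.

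\bibitem{yz} C.~Yao and Z.~Zhou, Closed $G_2$-structures with
$\mathbb T^3$-symmetry and hypersymplectic structures, arXiv:2601.13747.

\end{thebibliography}

\end{document}
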